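\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dtheorem}{3mm}{1mm}{\itshape}{}{\bfseries}{.}{ }{\thmnumber{(#2) }\thmname{#1}}
\newtheoremstyle{ddef}{3mm}{1mm}{\normalfont}{}{\bfseries}{.}{ }{\thmnumber{(#2) }\thmname{#1}}
\theoremstyle{dtheorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{ddef}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{thm}

\newcommand{\shO}{\mathcal{O}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\shExt}{\mathcal{E}xt}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Coho}{H}
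\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{The resolution property of one-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every flat family of quasiprojective schemes over a Dedekind scheme has the resolution property. The dimension and the singularities are arbitrary, and the total space need not be a scheme. More generally, the property holds for every noetherian algebraic space that is the union of a quasiprojective open subspace and finitely many quasiprojective Cartier divisors. For separated families of surfaces over the integers of a number field we need no quasiprojectivity at all, provided that the generic fibre is geometrically irreducible.
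\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A noetherian algebraic space has the \emph{resolution property} if each of its coherent sheaves is a quotient of a vector bundle. By theorems of Totaro \cite{Tot04} and Gross \cite{Gro17}, this holds precisely for the quotients of quasiaffine schemes by free actions of general linear groups. Totaro asked whether all separated schemes and algebraic spaces have the property.

In this article we treat spaces that are fibred over a curve or over the spectrum of a ring of integers. Quasiprojectivity does not pass from the fibres to the total space. We show that it nevertheless forces the resolution property: \emph{an algebraic space that is flat and of finite type over a Dedekind scheme has the resolution property if its fibres are quasiprojective} (Corollary~\ref{COR:fibres}). If the total space is regular, it suffices that the generic fibre and the irreducible components of the closed fibres be quasiprojective (Corollary~\ref{COR:regular}). Both statements follow from a criterion that involves no base (Theorem~\ref{THM:main}).

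Our second result concerns relative dimension two. \emph{A separated algebraic space that is flat and of finite type over the integers of a number field has the resolution property if its generic fibre is a geometrically irreducible surface} (Theorem~\ref{THM:threefolds}). Here the total space may be non-normal or non-reduced, and no fibre has to be quasiprojective.

\medskip

All algebraic spaces are noetherian, and local statements refer to the \'etale topology. We call a space \emph{quasiprojective} if it is a scheme with an ample line bundle. A \emph{Dedekind scheme} is a connected regular noetherian scheme of dimension one.

\medskip

Classically one obtains resolutions from an ample family of line bundles \cite[II, 2.2]{SGA6}, \cite{BS03}. For schemes that lack such a family, the property was proved by Schr\"oer and Vezzosi for normal separated surfaces \cite{SV04} and by Gross for all separated surfaces \cite{Gro12}. Mathur treated two-dimensional algebraic spaces that are regular in codimension one \cite{Mat21}. Mathur and Schr\"oer showed that reduced, separated, excellent schemes have the property outside a closed subset of codimension three \cite{MS23}. Perling and Schr\"oer constructed non-trivial vector bundles on certain proper schemes of any dimension, by elementary transformations along a projective Cartier divisor \cite{PS17}. That construction is the closest predecessor of our first argument.

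We do not settle Totaro's question in general. The limits of the two methods are described in Problem~\ref{PROB} and Remark~\ref{REM:limit}.

\medskip

The article is arranged as follows. In Section~\ref{SEC:elementary} we turn perfect complexes into vector bundles by elementary transformations along a divisor $D$. Each transformation removes only the part of the defect that is killed by the equation of $D$. We therefore need an ample line bundle only on $D$ itself, and not on its thickenings. Section~\ref{SEC:families} combines this with Thomason's extension theorem and proves the first result. The remaining sections are independent of these two. In Section~\ref{SEC:gluing} we glue local resolutions on a family of surfaces, using multisections to absorb the obstructions. Section~\ref{SEC:finite} reduces the problem to sheaves with finitely many singular points. Resolving such a point creates germs of horizontal curves, and in Section~\ref{SEC:multisections} we make these germs global by a theorem of Moret-Bailly. The last section proves the second result.

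\section{Elementary transformations along immersed divisors}\label{SEC:elementary}

In this section we extend vector bundles across a quasiprojective divisor, at the cost of a trivial summand. We allow the divisor to cross itself.

\begin{defi}
A finite morphism $i\colon D\to X$ of algebraic spaces is an \emph{immersed divisor} if, locally on $X$, it is a disjoint union of inclusions of effective Cartier divisors $V(t_1),\dots,V(t_k)$.
\end{defi}

For instance, any effective Cartier divisors $D_1,\dots,D_k\subset X$ define an immersed divisor $\coprod D_j\to X$. The normalization of a normal crossing divisor is another example.

Throughout the section we fix an immersed divisor $i\colon D\to X$ and an ample line bundle $\shO_D(1)$. The local products $t_1\cdots t_k$ generate the zeroth Fitting ideal of $i_*\shO_D$, so they define an effective Cartier divisor $\Delta\subset X$. We put $U=X-\Delta$ and denote by $\omega$ the normal line bundle of $D$. If $W$ is a vector bundle on $D$, then $\pd(i_*W)\le1$, and duality for the finite map $i$ gives
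\begin{equation}\label{EQ:dual}
R\shHom(i_*W,\shO_X)\simeq i_*(W^\vee\otimes\omega)[-1].
\end{equation}

For a coherent sheaf $C$ on $X$, let $C[D]$ be the image of $\shHom(i_*\shO_D,C)\to C$. Locally this is the sum of the kernels of the $t_j$ on $C$.

\begin{lem}\label{LEM:terminate}
Let $C_0$ be a coherent sheaf that vanishes on $U$, and put $C_{n+1}=C_n/C_n[D]$. Then $C_n=0$ for $n\gg0$.
\end{lem}
\begin{proof}
The kernels of the maps $C_0\to C_n$ form an ascending chain, so $C_n[D]=0$ for some $n$. Then locally $t_1\cdots t_k$ is both injective and nilpotent on $C_n$.
\end{proof}

\begin{lem}\label{LEM:generated}
The $\shO_X$-module $i_*\omega(m)$ is globally generated for all sufficiently divisible $m>0$.
\end{lem}
\begin{proof}
Let $s$ be a section of some $\shO_D(e)$, $e>0$, with $D_s$ affine, and put $X'=X-i(D-D_s)$. Every finite subset of $D$ lies in such a $D_s$, so finitely many of these open subspaces cover $X$.

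Since $i$ is unramified, its fibre over a geometric point $\Spec\Omega\to X'$ consists of $k$ distinct reduced $\Omega$-points of $D_s$. Distinct ring homomorphisms to $\Omega$ are linearly independent, so $\Gamma(D_s,\shO_D)\otimes_{\bbZ}\Omega\to\Omega^k$ is surjective. By Nakayama's lemma, $\Gamma(D_s,\omega)$ generates the $\shO_X$-module $i_*\omega$ over $X'$. Finitely many sections suffice. For all large $n$, their products with $s^n$ extend to global sections of $\omega(en)$.
\end{proof}

\begin{lem}\label{LEM:step}
Let $P$ be a bounded complex on $X$ with coherent cohomology, let $a\in\bbZ$, and put $C=\shH^a(P)$. There are a vector bundle $W$ on $D$ and a morphism $i_*W[-a]\to P$ in the derived category such that
\begin{enumerate}
\item the image of the induced map $i_*W\to C$ is $C[D]$, and
\item the $\shO_X$-module $i_*(W^\vee\otimes\omega)$ is globally generated.
\end{enumerate}
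\end{lem}
\begin{proof}
Write $R\shHom(i_*\shO_D,P)=i_*Q$, where $Q$ is a bounded complex of coherent sheaves on $D$. Locally, $i_*Q$ is the direct sum of the homotopy fibres of the maps $t_j\colon P\to P$. Hence the evaluation map $i_*Q\to P$ has image $C[D]$ in degree $a$. For sufficiently divisible $m$, the sheaf of cocycles of $Q$ in degree $a$ is a quotient of some $W=\shO_D(-m)^{\oplus b}$. The composite $i_*W[-a]\to i_*Q\to P$ satisfies (1), and (2) is Lemma~\ref{LEM:generated}.
\end{proof}

A perfect complex has \emph{amplitude in $[b,a]$} if it is locally isomorphic to a complex of vector bundles in these degrees.

\begin{prop}\label{PROP:pd1}
Let $E$ be a vector bundle on $U$ that is the restriction of a perfect complex on $X$. Then $E$ extends to a coherent sheaf $M$ on $X$ with $\pd(M)\le1$.
\end{prop}
\begin{proof}
Let $P$ be a perfect complex with amplitude in $[b,a]$, where $a\ge1$, such that $P|_U$ is a vector bundle in degree $0$. Then $C=\shH^a(P)$ vanishes on $U$. Replace $P$ by the cone of the morphism from Lemma~\ref{LEM:step}. This does not change $P|_U$, and it replaces $C$ by $C/C[D]$. Since $i_*W[1-a]$ has amplitude in $[a-2,a-1]$, the cone has amplitude in $[\min(b,a-2),a]$. By Lemma~\ref{LEM:terminate}, finitely many such steps make $\shH^a$ vanish. The resulting complex has amplitude in $[\min(b,a-2),a-1]$.

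Repeated use of this procedure gives a perfect extension of $E$ with amplitude in $[-c,0]$ for some $c$. Its dual extends $E^\vee$ and has amplitude in $[0,c]$. As long as $c\ge2$, the procedure lowers $c$ and keeps the lower bound $0$. Dualizing again, we obtain an extension $P$ of $E$ with amplitude in $[-1,0]$. The sheaf $\shH^{-1}(P)$ vanishes on $U$ and locally embeds into a free module, so it is zero. We take $M=\shH^0(P)$.
\end{proof}

\begin{prop}\label{PROP:bundle}
Let $M\to N$ be a map of coherent sheaves on $X$ that is surjective over $U$. Suppose that $\pd(M)\le1$ and that $M|_U$ is locally free. Then $N$ is a quotient of a vector bundle $V$ with $V|_U\simeq M|_U\oplus\shO_U^{\oplus b}$ for some $b$.
\end{prop}
\begin{proof}
We first make the map surjective. Let $P$ be its cone, so that $C=\shH^0(P)$ is its cokernel. Choose $i_*W\to P$ as in Lemma~\ref{LEM:step}. The composite $i_*W\to P\to M[1]$ defines an extension
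\[
0\to M\to M_1\to i_*W\to0,
\]
and $M\to N$ extends to a map $M_1\to N$ with cokernel $C/C[D]$. We have $\pd(M_1)\le1$ and $M_1|_U=M|_U$. By Lemma~\ref{LEM:terminate} we may thus assume that $M\to N$ is surjective.

Now put $C=\shExt^1(M,\shO_X)$ and apply Lemma~\ref{LEM:step} to $R\shHom(M,\shO_X)$ with $a=1$. By \eqref{EQ:dual}, the dual morphism is a map $M\to T$, where $T=i_*(W^\vee\otimes\omega)$. The induced map $\shExt^1(T,\shO_X)\to C$ has image $C[D]$. Choose a surjection $\shO_X^{\oplus b}\to T$ and define $M'$ by the exact sequence
\[
0\to M'\to M\oplus\shO_X^{\oplus b}\to T\to0.
\]
Then $M'\to M$ is surjective and $M'|_U=M|_U\oplus\shO_U^{\oplus b}$. Since $\pd(T)\le1$, we have $\pd(M')\le1$ and $\shExt^1(M',\shO_X)=C/C[D]$. By Lemma~\ref{LEM:terminate}, finitely many such steps lead to a sheaf $V$ with $\pd(V)\le1$ and $\shExt^1(V,\shO_X)=0$. Such a sheaf is locally free.
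\end{proof}

\section{Families with quasiprojective fibres}\label{SEC:families}

We now prove the general criterion and apply it to families. Let $K_0$ denote the Grothendieck group of perfect complexes. Thomason's extension theorem states that a perfect complex on an open subspace $U\subset X$ extends to a perfect complex on $X$ if and only if its class lies in the image of $K_0(X)\to K_0(U)$. For schemes this is \cite[5.2.2]{TT90}. For algebraic spaces it follows from \cite[Theorem~A]{HR17}, \cite[Theorem~2.1]{Nee96} and \cite[Theorem~2.1]{Tho97}.

\begin{thm}\label{THM:main}
Let $X$ be a noetherian algebraic space, let $i\colon D\to X$ be an immersed divisor with $D$ quasiprojective, and put $U=X-i(D)$. Then $X$ has the resolution property in each of the following cases:
\begin{enumerate}
\item $U$ is quasiprojective;
\item $X$ is regular and $U$ has the resolution property.
\end{enumerate}
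\end{thm}
\begin{proof}
Let $N$ be a coherent sheaf on $X$. We claim that $N|_U$ is a quotient of a vector bundle $E$ that extends to a perfect complex on $X$. In case (2) this is clear, because every coherent sheaf on $X$ is perfect. In case (1), choose a globally generated line bundle $L$ on $U$ such that $N|_U$ is a quotient of $(L^\vee)^{\oplus a}$. There is an exact sequence of vector bundles
\[
0\to L^\vee\to\shO_U^{\oplus k}\to Q\to0 .
\]
Then $E=(L^\vee\oplus Q)^{\oplus a}$ surjects onto $N|_U$. It has the class of a trivial bundle, so it extends by Thomason's theorem.

By Proposition~\ref{PROP:pd1}, the bundle $E$ extends to a coherent sheaf $M$ with $\pd(M)\le1$. For $n\gg0$ the map $E\to N|_U$ extends to a map $M(-n\Delta)\to N$. Now Proposition~\ref{PROP:bundle} applies.
\end{proof}

\begin{cor}\label{COR:fibres}
Let $X$ be an algebraic space that is flat and of finite type over a Dedekind scheme $S$. If all fibres of $X\to S$ are quasiprojective, then $X$ has the resolution property.
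\end{cor}
\begin{proof}
An immersion of the generic fibre into a projective space spreads out. Hence $X$ is quasiprojective over a dense affine open subset of $S$. The finitely many remaining fibres are effective Cartier divisors by flatness. Apply Theorem~\ref{THM:main} to their disjoint union.
\end{proof}

\begin{cor}\label{COR:regular}
Let $X$ be a regular algebraic space that is flat and of finite type over a Dedekind scheme, with quasiprojective generic fibre. Suppose that the reduction $Y$ of each closed fibre satisfies one of the following conditions:
\begin{enumerate}
\item the irreducible components of $Y$ are quasiprojective;
\item $Y$ is a normal crossing divisor with quasiprojective normalization.
\end{enumerate}
Then $X$ has the resolution property.
\end{cor}
\begin{proof}
Argue as before, replacing each remaining fibre by the disjoint union of the components of $Y$, or by the normalization of $Y$. These are immersed divisors because $X$ is regular.
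\end{proof}

No compatibility between the polarizations of the components is required. The following well-known example shows that line bundles do not suffice in either corollary.

\begin{ex}
Let $f$ be a complex quartic form whose zero set in $\bbP^3$ has a single node, and let $g$ be a very general quartic form. The hypersurface $f+t^2g=0$ over $\mathbb{C}[t]_{(t)}$ has an ordinary double point. It has a small resolution $X$ by an algebraic space, with exceptional curve $C$. Both fibres of $X$ are projective K3 surfaces. The Picard group of the generic fibre is generated by the hyperplane class, and the closed fibre is a principal prime divisor. So every line bundle on $X$ has degree zero on $C$, and $X$ is not a scheme.
\end{ex}

\begin{problem}\label{PROB}
Does Corollary~\ref{COR:fibres} hold over affine bases of higher dimension? The fibres are then no longer divisors, and our proof does not apply.
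\end{problem}

\section{Gluing resolutions along multisections}\label{SEC:gluing}

We turn to families of surfaces whose fibres need not be quasiprojective. This section gives a relative form of the method of gluing extension classes from \cite{SV04} and \cite[Section~2]{Gro12}. Let $A$ be a field or a Dedekind ring, and let $X$ be a proper algebraic space over $A$ with fibres of dimension $\le2$.

\begin{defi}
A \emph{regular multisection} is a closed subspace $Z\subset X$ that is finite over $A$, is locally defined by a regular sequence of length two, and meets every two-dimensional irreducible component of every closed fibre.
\end{defi}

Let $I$ be the ideal of a regular multisection $Z$. For coherent sheaves $M$ and $G$ we have Deligne's formula \cite[Appendix]{Har66}:
\begin{equation}\label{EQ:deligne}
\varinjlim_n\Ext^j_X(I^nM,G)=\Ext^j_{X-Z}(M,G).
\end{equation}
It passes from schemes to algebraic spaces by the local-to-global spectral sequence.

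\begin{lem}\label{LEM:H2}
The restriction $\Coho^2(X,G)\to\Coho^2(X-Z,G)$ is zero for every coherent sheaf $G$.
\end{lem}
\begin{proof}
We show that the finite $A$-module $C(G)=\coker(\Coho^2_Z(X,G)\to\Coho^2(X,G))$ vanishes. The functor $\Coho^2(X,-)$ is right exact by the bound on the fibre dimension. The functor $\Coho^2_Z(X,-)$ is right exact because $Z$ is affine and locally defined by two equations. Hence $C(G)/\fp C(G)=C(G/\fp G)$ for every maximal ideal $\fp\subset A$. It thus suffices to show that $\Coho^2$ vanishes on coherent sheaves on $Y=X_\fp-Z$.

By d\'evissage we may assume that $Y$ is an integral surface, which is then not proper. For schemes the vanishing is Lichtenbaum's theorem \cite{Kle67}. In general, choose a finite surjection $\nu\colon Y'\to Y$ from an integral scheme \cite[16.6]{LMB00}. The map $\shHom(\nu_*\shO_{Y'},G)\to G$ is generically surjective, hence surjective on $\Coho^2$, and its source is a direct image from $Y'$.
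\end{proof}

We write $\widehat{\shO}_z$ and $\widehat M_z$ for completed stalks at a closed point $z$.

\begin{prop}\label{PROP:serre}
Let $\Gamma\subset X$ be a closed subset that is finite over $A$ and disjoint from $Z$, and let $F\subset\Gamma$ be a finite set of closed points. Let $M$ and $L$ be coherent sheaves such that
\begin{enumerate}
\item $M$ is locally free outside $\Gamma$,
\item outside $F$, the sheaf $L$ is locally free and $\pd(M)\le1$, and
\item for each $z\in F$ there is an exact sequence $0\to\widehat L_z\to\widehat{\shO}_z^{\oplus k}\to\widehat M_z\to0$.
\end{enumerate}
Then for all $n\gg0$ there is an exact sequence
\[
0\to L\oplus\shO_X^{\oplus c}\to V\to I^nM\to0
\]
in which $V$ is a vector bundle.
\end{prop}
\begin{proof}
Let $G$ be $L$ or $\shO_X$. Near $Z$ both $M$ and $G$ are locally free, so $\shHom(I^nM,G)=\shHom(M,G)$. The sheaf $\shExt^1(I^nM,G)$ is supported on the affine scheme $\Gamma\sqcup Z$. Write its module of global sections as $E(G)\oplus E_n(G)$ accordingly. We have exact sequences
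\[
\Ext^1(I^nM,G)\to E(G)\oplus E_n(G)\xrightarrow{\ \partial\ }\Coho^2(X,\shHom(M,G)),
\]
which are compatible with the natural maps $E_{n-1}(G)\to E_n(G)$.

By Lemma~\ref{LEM:H2}, any $e\in E(G)$ comes from an extension on $X-Z$. By \eqref{EQ:deligne}, it follows that $\partial e\in\partial E_n(G)$ for some $n$. Since the target of $\partial$ is a noetherian module, we get
\[
\partial\bigl(E(G)\oplus E_n(G)\bigr)=\partial E_{n-1}(G)\qquad\text{for } n\gg0.
\]
For such $n$, each element of $E(G)\oplus E_n(G)$ lifts to $\Ext^1(I^nM,G)$ after a correction by an element of $E_{n-1}(G)$.

The image of $E_{n-1}(\shO_X)$ lies in $I\cdot E_n(\shO_X)$. Indeed, write locally $I=(f,g)$. The standard resolutions $0\to\shO^{\oplus n}\to\shO^{\oplus n+1}\to I^n\to0$ come from graded resolutions over $\bbZ[f,g]$. The inclusion $I^n\subset I^{n-1}$ therefore lifts to a map of resolutions whose entries are linear in $f$ and $g$.

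Choose global sections $e_1,\dots,e_c$ that generate $\shExt^1(I^nM,\shO_X)$, and correct them as above. By Nakayama's lemma they still generate. Choose also $e_0\in E(L)$ congruent modulo $\fm_z$ to the class of the sequence (3) at each $z\in F$, and correct it. Lifts of $e_0,\dots,e_c$ define an extension $V$ of $I^nM$ by $L\oplus\shO_X^{\oplus c}$.

Outside $F$ we have $\pd(V/L)\le1$ and $\shExt^1(V/L,\shO_X)=0$. So $V/L$, and with it $V$, is locally free there. Now let $z\in F$, and let $e$ be the class of (3). Since the middle term of (3) is free, the map $\End(\widehat L_z)\to\Ext^1(\widehat M_z,\widehat L_z)$, $u\mapsto u_*e$, is surjective. Hence $e_0=u_*e$ for some $u\in1+\fm_z\End(\widehat L_z)$, and such a $u$ is an automorphism. Thus $V/\shO_X^{\oplus c}$ is free at $z$, and so is $V$.
\end{proof}

\begin{cor}\label{COR:cokernel}
Suppose that $X$ has two disjoint regular multisections. Let $\varphi\colon V\to N$ be a map from a vector bundle to a coherent sheaf whose cokernel $Q$ has support finite over $A$. Then $N$ is a quotient of a vector bundle.
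\end{cor}
\begin{proof}
Since $Q$ has affine support, it is a quotient of a trivial bundle $E$. It suffices to lift $E\to Q$ to $N$ after replacing $E$ by a vector bundle that surjects onto $E$. The obstruction lies in $\Ext^1(E,\im\varphi)$. Let $\xi$ be its image in $\Ext^2(E,\ker\varphi)$.

Let $I_1,I_2$ be the ideals of the two multisections. By Lemma~\ref{LEM:H2} and \eqref{EQ:deligne}, the class $\xi$ vanishes on $I_1^nE$ and on $I_2^nE$ for $n\gg0$. By Proposition~\ref{PROP:serre} with $\Gamma=\emptyset$ and $L=0$, these sheaves are quotients of vector bundles $V_1$ and $V_2$. Since $V_1\oplus V_2\to E$ is surjective, we may assume that $\xi=0$. The obstruction then comes from a class in $\Ext^1(E,V)$. It vanishes once we replace $E$ by the corresponding extension.
\end{proof}

\section{Resolutions outside finitely many points}\label{SEC:finite}

From now on, $R$ is the ring of integers of a number field $K$. The goal of this section is to reduce the resolution problem to sheaves that are locally free outside a finite set.

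We shall use formal gluing \cite{MB96}. If $Y\to X$ is a flat affine morphism that is an isomorphism over a closed subspace $C$, then a coherent sheaf on $X$ is the same as a pair of coherent sheaves on $Y$ and on $X-C$, together with an isomorphism over $Y-C$.

\begin{lem}\label{LEM:dense}
Every separated algebraic space $Y$ of finite type over $R$ has an affine open subscheme that meets all positive-dimensional irreducible components of all fibres.
\end{lem}
\begin{proof}
The generic points of the fibres have codimension $\le1$ in $Y$. They lie in an open subscheme \cite[Tag~0ADD]{SP}, and hence in a quasiprojective one \cite[Theorem~1.6]{Gro12}. So we may assume that $Y$ is open in a closed subscheme $\overline Y\subset\bbP^n_R$. We only consider forms $f$ of positive degree that vanish on $\overline Y-Y$, so that $Y_f$ is affine. By a \emph{component} we mean a positive-dimensional irreducible component of a fibre.

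Choose $f$ non-zero at the generic points of $Y_K$. It vanishes identically on only finitely many components, all of them in closed fibres. On each component of $Y_K$ choose two closed points $w,w'$ of $Y_f$, all distinct. By prime avoidance there is a form $g$ that vanishes at every $w$, at no $w'$, and on none of the components on which $f$ vanishes. After taking powers, $f$ and $g$ have the same degree.

Now $(f:g)$ defines a rational map from each component to $\bbP^1_R$. It is non-constant on the components of $Y_K$, hence by constructibility on all but finitely many components. The constant values are finitely many closed points of $\bbP^1_R$. Let $k$ be a common multiple of the orders of the multiplicative groups of their residue fields. The form $u^{2k}-u^kv^k+v^{2k}$ vanishes at none of these points and on no fibre of $\bbP^1_R$. Hence $f^{2k}-f^kg^k+g^{2k}$ vanishes on no component.
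\end{proof}

The next lemma is a variant of the Bourbaki lemma \cite[Lemma~2.2]{Gro12}.

\begin{lem}\label{LEM:bourbaki}
Let $B$ be a noetherian local ring of dimension $\le2$ with punctured spectrum $P$. Let $M$ be a finite $B$-module that is locally free of rank $r\ge1$ on $P$. Then some map $B^{\oplus r+1}\to M$ is surjective on $P$. The kernel of any such map is isomorphic to $\det M^\vee$ on $P$.
\end{lem}
\begin{proof}
Choose $s\in M$ non-zero at the generic points of $P$. Its zero set $Q_1\subset P$ is a finite set of closed points. If $r=1$, we add an element that is non-zero on $Q_1$. If $r\ge2$, choose $t\in M$ non-zero on $Q_1$ and independent of $s$ at the generic points. The zero set $Q_2$ of $s\wedge t$ is again a finite set of closed points. Choose $a\in B$ that vanishes on $Q_2-Q_1$ and nowhere on $Q_1$. Then $s+at$ has no zeros on $P$, and induction applies to $M/B(s+at)$. The last assertion follows by taking determinants.
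\end{proof}

For reduced schemes the following result is contained in \cite{MS23}, and the first half of our proof follows the method of that paper.

\begin{prop}\label{PROP:finite}
Let $X$ be proper and flat over $R$, with $X_K$ irreducible of dimension two. For every coherent sheaf $N$ there is a map of coherent sheaves $M\to N$ whose cokernel has support finite over $R$, such that $M$ is locally free of positive rank outside a finite set of closed points.
\end{prop}
\begin{proof}
Apply Lemma~\ref{LEM:dense} to $X$ to obtain an affine open $U$. Apply it again to $D=X-U$ to obtain an affine open $D^\circ\subset D$. Then $\Gamma=D-D^\circ$ is finite over $R$. Every affine closed subspace of an algebraic space has an affine \'etale neighbourhood \cite[Theorem~1.2]{AHHR24}. So there is an \'etale map $Y\to X-\Gamma$ from an affine scheme that is an isomorphism over $D^\circ$.

Choose surjections $a\colon\shO_U^{\oplus k}\to N|_U$ and $b\colon\shO_Y^{\oplus l}\to N|_Y$ with $k\ge1$. Over the affine scheme $Y\times_XU$ there are matrices $u,v$ with $bu=a$ and $av=b$. Then
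\[
(a,0)\begin{pmatrix}1&v\\0&1\end{pmatrix}=(a,b)=(0,b)\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
Hence $(a,0)$ and $(0,b)$ glue to a surjection from a vector bundle of rank $r=k+l$ on $X-\Gamma$. Extend it to a map of coherent sheaves $M\to N$ on $X$.

It remains to remove the horizontal singularities of $M$. For each $z\in\Gamma_K$ choose $s_z\colon\widehat{\shO}_z^{\oplus r+1}\to\widehat M_z$ as in Lemma~\ref{LEM:bourbaki}. Let $M'\subset M_K$ be the subsheaf with completed stalks $\im s_z$ that equals $M_K$ outside $\Gamma_K$. Glue the modules $\ker s_z$ and the line bundle $\det M^\vee$ to a coherent sheaf $L$ on $X_K$. Let $Z\subset X_K-\Gamma_K$ be cut out by a system of parameters at a Cohen--Macaulay closed point. Proposition~\ref{PROP:serre} with $A=K$ gives a vector bundle $V$ on $X_K$ and a map $V\to M'$.

Put $W=X-(\Gamma\cup\overline Z)$. Over $W_K$, the bundle $V$ is an extension of $M$ by $\det M^\vee\oplus\shO^{\oplus c}$. A non-zero multiple of its class is defined over $W$. This gives a vector bundle $E$ on $W$, a surjection $E\to M|_W$, and an isomorphism $E_K\simeq V|_{W_K}$ over $M$. The bundle $V$, its map to $M$ and this isomorphism spread out over $R[1/d]$ for some integer $d>0$. By gluing we get a vector bundle on $W\cup X[1/d]$ with a map to $M$ that is surjective over $W$. The complement of this open subspace is finite, and any coherent extension of the map has the required properties.
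\end{proof}

\section{Existence of multisections with prescribed germs}\label{SEC:multisections}

This section contains the arithmetic input (Theorem~\ref{THM:multisections}). Let $X$ be proper and flat over $R$, with $X_K$ geometrically irreducible of dimension two. Let $M$ be a coherent sheaf that is locally free of rank $r\ge1$ outside a finite set $F$ of closed points.

Choose a non-empty finite set $\Sigma$ of primes of $R$ that contains the primes below $F$, and put $B=\Spec R-\Sigma$. After enlarging $\Sigma$, there is an affine open subscheme $X^\circ\subset X_B$ with the following properties: the fibres of $X^\circ\to B$ are Cohen--Macaulay, the map $X^\circ_\red\to B$ is smooth with geometrically irreducible fibres, and $X_B-X^\circ$ has fibres of dimension $\le1$.

A \emph{thick point} is a one-point subscheme of a geometric fibre of $X^\circ$ that is defined by two functions whose restrictions to $X^\circ_\red$ are regular parameters. Since the fibres are Cohen--Macaulay, its length is the generic multiplicity $\mu$ of $X$. Thick points are parametrized by an open subscheme $H$ of the Hilbert scheme of $X^\circ/B$. If $X$ is reduced, then $H=X^\circ$. Let $H_n\subset H^n$ be the open subscheme of $n$-tuples of pairwise disjoint thick points.

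\begin{lem}\label{LEM:hilb}
The $B$-scheme $H_n$ is quasiprojective, smooth and surjective, and its generic fibre is geometrically irreducible.
\end{lem}
\begin{proof}
Finite regularly embedded subschemes are unobstructed, so $H$ is smooth. Every geometric point of $X^\circ$ supports a thick point, so $H_n\to B$ is surjective. It remains to see that $H_{\overline K}$ is connected.

Given two disjoint thick points over $\overline K$, choose a finite-dimensional space of pairs of functions on $X^\circ_{\overline K}$ that contains the constant pairs and a pair that locally defines both thick points. The pairs together with a transversal zero on $X^\circ_\red$ form an open subset of a vector bundle over $X^\circ_{\red,\overline K}$. This irreducible variety maps to $H$, and its image contains both thick points.
\end{proof}

We use the following theorem of Moret-Bailly \cite[Th\'eor\`eme~1.3]{MB89}. Let $P$ be a $B$-scheme with the properties in Lemma~\ref{LEM:hilb}. For each $\fp\in\Sigma$, let $k_\fp$ be a finite Galois extension of the completion $K_\fp$, and let $\Omega_\fp\subset P(k_\fp)$ be non-empty, open and Galois stable. Then there is a finite extension $K'/K$ and a point of $P$ over the normalization $B'$ of $B$ in $K'$ whose image under every $K$-embedding $K'\to\overline{k_\fp}$ lies in $\Omega_\fp$, for every $\fp\in\Sigma$.

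The open sets come from the next lemma. Let $k$ be a finite extension of $K_\fp$, with ring of integers $\Lambda$ and uniformizer $\pi$. Let $z\in X_\Lambda$ be a closed point with the same residue field as $\Lambda$. For a finite extension $k'/k$ we denote the ring of integers by $\Lambda'$, and the unique point of $X_{\Lambda'}$ over $z$ again by $z$.

\begin{lem}\label{LEM:local}
Let $G$ be a finite module over the henselian local ring $\shO_z^h$ that is locally free of rank $r\ge1$ outside $z$. Let $s_0\colon(\shO^h_z)^{\oplus r+1}\to G$ be a map whose cokernel has finite length modulo $\pi$. Then there is an $n\ge0$ such that for all sufficiently large $k'$ there is a non-empty open subset $\Omega\subset H_n(k')$ with the following property. For each $(y_1,\dots,y_n)\in\Omega$ there is a map $s\equiv s_0 \bmod\pi$, defined over $\Lambda'$, such that
\begin{enumerate}
\item $\coker s$ is finite over $\Lambda'$ with generic fibre $\shO_{y_1}\oplus\dots\oplus\shO_{y_n}$, and
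\item $\ker s\simeq\det G^\vee$ outside $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ell$ be the given length. Spread out $G$ and $s_0$ to an affine \'etale neighbourhood $(Y,z)$ on which $G$ is locally free outside $z$. For any $s\equiv s_0\bmod\pi$, the cokernel of $s$ over the henselization at $z$ is quasifinite, hence finite, over $\Lambda'$. It is generated by $\ell$ elements. Its generic fibre is the part of the cokernel on $Y_{k'}$ that is supported at points specializing to $z$.

Let $E$ be a finite free $\Lambda$-module of maps $\shO_Y^{\oplus r+1}\to G$ that spans all such maps on each subscheme of $Y_{\overline k}$ of length $\le\ell+1$. We regard $E_k$ as an affine space. Let $J\subset E_k\times Y_k$ be the degeneracy scheme of the maps $s_0+\pi h$, $h\in E_k$. Locally over $Y_k$, it is a product with an affine space and with the variety of $r\times(r+1)$ matrices of rank $<r$. This variety is integral of codimension two. Hence $J'=J\cap(E_k\times Y_{k,\red})$ is reduced of pure dimension $\dim E_k$.

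Since $k$ has characteristic zero, there is a dense open $E^\circ\subset E_k$ over which $J'$ is finite \'etale, lies above $X^\circ$, and consists of points where the rank is $r-1$. Near such a point the map is equivalent to $\mathrm{id}_{r-1}\oplus(f,g)$. Thus $J$ is finite and flat over $E^\circ$, and its geometric fibres are disjoint unions of thick points. For $h\in E^\circ$ the cokernel of $s_0+\pi h$ on $Y_k$ is the structure sheaf of the fibre of $J$. Since $(f,g)$ is a regular sequence, the maximal minors identify the kernel with $\det G^\vee$ at the degeneracy points as well. This gives (2).

Fix $h\in E\cap E^\circ$, and let $k'$ be so large that the points of its fibre are rational. Let $y_1,\dots,y_n$ be the thick points of the fibre that specialize to $z$. They remain disjoint in $X$, since $Y\to X_\Lambda$ is \'etale, and their total length is at most $\ell$. By the inverse function theorem, all thick points of the fibre vary analytically with $h'\in E\otimes\Lambda'$ near $h$. Specializing to $z$ is an open and closed condition on $Y(k')$. We obtain an analytic map $h'\mapsto(y_1(h'),\dots,y_n(h'))\in H_n(k')$ for which (1) holds with $s=s_0+\pi h'$.

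The tangent space of $H$ at $y_j$ is $\Hom(\ker(s|_{y_j}),\coker(s|_{y_j}))$, where $s=s_0+\pi h$. The derivative at $h$ sends an element of $E_{k'}$ to $\pm\pi$ times the induced homomorphisms. It is surjective by the choice of $E$. So the image contains a non-empty open set.
\end{proof}

We also need a special case. Suppose that the closed fibre is Cohen--Macaulay at $z$, and that $f,g\in\shO_z^h$ lift a system of parameters of the fibre. Take $G=\shO_z^h$ and $s_0=(f^a,g)$ with $a\ge1$. Then $\pi$ and the two entries of $s$ form a regular sequence. So $\coker s$ is the structure sheaf of a regularly embedded subscheme that is finite and flat over $\Lambda'$. Its degree $n\mu$ is the length of $\shO^h_z/(\pi,f^a,g)$. Therefore $n=a\cdot e(z)$ for a positive integer $e(z)$ that does not depend on $a$. We call such a subscheme a \emph{cluster of order $a$} at $z$.

\begin{thm}\label{THM:multisections}
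There are a number field $K'\supset K$ with ring of integers $R'$, an integer $m\ge1$, regular multisections $Z_1,Z_2$ of $X'=X_{R'}$, and a coherent sheaf $T$ on $X'$ with support finite over $R'$, that have the following properties. Here $F'\subset X'$ is the preimage of $F$.
\begin{enumerate}
\item The sets $Z_1$, $Z_2$ and $F'\cup\Supp T$ are pairwise disjoint.
\item Outside $F'$ we have $\pd(T)\le2$.
\item For each $z\in F'$ there is an exact sequence
\[
0\to L_z\to\widehat{\shO}_z^{\oplus m(r+1)}\to\widehat M_z^{\oplus m}\xrightarrow{\ \alpha_z\ }\widehat T_z\to0
\]
with $L_z\simeq(\det M^\vee)^{\oplus m}$ outside $z$.
\end{enumerate}
\end{thm}
\begin{proof}
We first work at a prime $\fp\in\Sigma$. Choose $k/K_\fp$ so large that the points of $X_\Lambda$ over $F$ are rational and the components of the closed fibre are geometrically irreducible. After enlarging $k$, there are distinct rational Cohen--Macaulay points $w_0$, $w_{1j}$, $w_{2j}$ of the closed fibre, none of them over $F$, such that $w_{1j}$ and $w_{2j}$ lie on the $j$-th component. Fix parameters at these points and put
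\[
e_{\fp,0}=e(w_0),\qquad e_{\fp,\nu}=\sum\nolimits_je(w_{\nu j})\quad(\nu=1,2).
\]
At each point $z$ over $F$, Lemma~\ref{LEM:bourbaki} on the closed fibre provides a map $s_0$ to which Lemma~\ref{LEM:local} applies with $G=M$. Let $n_\fp$ be the sum of the resulting numbers $n$.

Let $m$ be the product of all $e_{\fp,\nu}$ with $\fp\in\Sigma$ and $\nu=0,1,2$. Let $N$ be a multiple of $m$ that exceeds every $mn_\fp$. At each $\fp$ we form three groups of germs:
\begin{itemize}
\item $m$ cokernels from Lemma~\ref{LEM:local} at each $z$ over $F$, and a cluster of order $(N-mn_\fp)/e_{\fp,0}$ at $w_0$;
\item for $\nu=1$ and for $\nu=2$, a cluster of order $N/e_{\fp,\nu}$ at each $w_{\nu j}$.
\end{itemize}
Each group contributes $N$ thick points to the generic fibre. Let $T$ be the direct sum of the first group, and let $Z_1$ and $Z_2$ be the unions of the other two. These satisfy the assertions of the theorem with $\Lambda'$ in place of $R'$.

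Call a point of $H_{3N}(k')$ \emph{good} if its three groups of $N$ thick points are the generic fibres of a triple $(T,Z_1,Z_2)$ that satisfies these assertions over $\Lambda'$. Good points remain good under extension of $k'$ and under conjugation over $K_\fp$. For a sufficiently large Galois extension $k_\fp/K_\fp$, the product of the open sets from Lemma~\ref{LEM:local} is a non-empty open subset of $H^{3N}(k_\fp)$. It is Zariski dense, so it meets $H_{3N}(k_\fp)$ in a non-empty open set of good points. Let $\Omega_\fp$ be the union of the Galois conjugates of this set.

Moret-Bailly's theorem gives a point of $H_{3N}(B')$. After enlarging $K'$, it is good over the completion at every prime of $R'$ above $\Sigma$. Over $B'$, let $T$ be the structure sheaf of its first $N$ thick points, and let $Z_1$ and $Z_2$ be the other two groups. These subschemes are pairwise disjoint and regularly embedded of codimension two. They meet the unique two-dimensional component of each fibre over $B'$. Formal gluing along the fibres above $\Sigma$ now produces $T$, $Z_1$ and $Z_2$ on $X'$.
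\end{proof}

\section{Proof of the resolution property for arithmetic threefolds}\label{SEC:threefolds}

We can now combine the three preceding sections.

\begin{thm}\label{THM:threefolds}
Let $R$ be the ring of integers of a number field $K$. Let $X$ be a separated algebraic space that is flat and of finite type over $R$, with $X_K$ geometrically irreducible of dimension $\le2$. Then $X$ has the resolution property.
\end{thm}
\begin{proof}
The property passes to locally closed subspaces. After multiplying by an affine space, we may therefore assume that $\dim X_K=2$. By Nagata's theorem for algebraic spaces \cite{CLO12}, the space $X$ is schematically dense and open in a proper $R$-space, which satisfies the same hypotheses. So we may assume that $X$ is proper.

Let $N$ be a coherent sheaf. Choose $M\to N$ as in Proposition~\ref{PROP:finite}, and apply Theorem~\ref{THM:multisections} to $M$. The projection $q\colon X'\to X$ is finite and flat, and $N$ is a direct summand of $q_*q^*N=N\otimes_RR'$. It thus suffices to resolve $q^*N$, and we may assume that $X'=X$.

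We first approximate the maps $\alpha_z$ by a global map. Let $z\in F$ have residue characteristic $p$. The cokernel of
\[
\End(\widehat M_z^{\oplus m})\to\Hom(\widehat M_z^{\oplus m},\widehat T_z),\qquad u\mapsto\alpha_zu,
\]
embeds into $\Ext^1(\widehat M_z^{\oplus m},\ker\alpha_z)$. This module has finite length, so it is killed by some $p^t$. Since $T$ has support finite over $R$, there is a map $\alpha\colon M^{\oplus m}\to T$ with $\alpha\equiv\alpha_z\bmod p^{t+1}$ at every $z\in F$. Then $\alpha=\alpha_z(1+pu)$ at $z$ for some $u$. So $\alpha$ is surjective at $z$, and its completed kernel there is isomorphic to $\ker\alpha_z$.

Choose a surjection $\beta\colon\shO_X^{\oplus b}\to T$ and put
\[
M'=\ker\bigl((\alpha,\beta)\colon M^{\oplus m}\oplus\shO_X^{\oplus b}\to T\bigr).
\]
This sheaf is locally free outside $\Gamma=F\cup\Supp T$, and $\pd(M')\le1$ outside $F$. At $z\in F$ its completion is isomorphic to $\ker\alpha_z\oplus\widehat{\shO}_z^{\oplus b}$, which is the quotient of a free module by $L_z$. Glue the modules $L_z$ and the bundle $(\det M^\vee)^{\oplus m}$ on $X-F$ to a coherent sheaf $L$.

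By Proposition~\ref{PROP:serre} there is a map $V\to M'$ from a vector bundle that is surjective outside $Z_1$. Compose it with a projection $M'\to M$ and with $M\to N$. The cokernel of the composite has support finite over $R$. Since $Z_1$ and $Z_2$ are disjoint, Corollary~\ref{COR:cokernel} completes the proof.
\end{proof}

The theorem of Totaro and Gross \cite[Theorem~1.1]{Gro17} gives the following reformulation of our results.

\begin{cor}
Every algebraic space as in Theorem~\ref{THM:main}, Corollary~\ref{COR:fibres}, Corollary~\ref{COR:regular} or Theorem~\ref{THM:threefolds} is the quotient of a quasiaffine scheme by a free action of some $\mathrm{GL}_n$.
\end{cor}

\begin{rem}\label{REM:limit}
The proof of Theorem~\ref{THM:threefolds} does not extend to reducible generic fibres, because regular multisections may fail to exist. Glue two copies of $\bbP^2_{\bbZ}$ along their fibres over $2$ by the identity, and along their fibres over $3$ by a finite map of degree $d>1$. A regular multisection would pull back to finite flat subschemes of positive degrees $a$ and $b$ with $a=b$ and $a=db$, which is impossible. This shows only a limit of the method, and not a failure of the resolution property.
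\end{rem}

\end{document}
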